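# Essential dimension of quiver representations: a simpler proof and a corrected classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, without stacks or gerbes, of Scavia's formula for the generic essential dimension of quiver representations. The same method shows that essential dimension equals generic essential dimension for every anisotropic vector in the fundamental region. This contains Scavia's theorems on wild quivers and on Kronecker quivers. His classification of the quivers for which equality always holds omits some cases, and we prove the corrected classification. The base field is arbitrary.

## 1. Introduction

### Notation

Fix a field $k$ and a finite quiver $Q$, with loops and oriented cycles allowed. All fields contain $k$, and $\operatorname{trdeg}$ means $\operatorname{trdeg}_k$.

For a dimension vector $\alpha$, the group $G_\alpha=\prod_i\mathrm{GL}_{\alpha_i}$ acts on the affine $k$-space $X_\alpha=\prod_{i\to j}\mathrm{Mat}_{\alpha_j\times\alpha_i}$. Put
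$$q(\alpha)=\dim G_\alpha-\dim X_\alpha=\sum_i\alpha_i^2-\sum_{i\to j}\alpha_i\alpha_j,\qquad(\alpha,\beta)=q(\alpha+\beta)-q(\alpha)-q(\beta).$$
For the unit vector $e_i$ we have
$$(\alpha,e_i)=2\alpha_i-\operatorname{in}_i\alpha-\operatorname{out}_i\alpha,\qquad \operatorname{in}_i\alpha=\sum_{j\to i}\alpha_j,\quad \operatorname{out}_i\alpha=\sum_{i\to j}\alpha_j.$$

The *support* of $\alpha$ is the full subquiver on the vertices with $\alpha_i\ne0$. The *components* of $\alpha$ are its restrictions to the connected components of its support. Let
$$\mathcal C=\{\alpha:(\alpha,e_i)\le0\text{ for all }i\},\qquad \mathcal C^-=\{\alpha\in\mathcal C:\ \text{connected support},\ q(\alpha)<0\}.$$
Then $q\le0$ on $\mathcal C$, and $\mathcal C^-$ is the anisotropic part of the fundamental region.

Let $M$ be a representation over a field $K$. Its *essential dimension* $\operatorname{ed}M$ is the least transcendence degree of a subfield to which it descends. It is *dominant* if its orbit map $(G_\alpha)_K\to X_\alpha$ is dominant. It is a *brick* if $\operatorname{End}M=K$, and the dimension vector of a brick is a *Schur root*.

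Let $\operatorname{ed}\alpha$ be the maximum of $\operatorname{ed}M$ over all $M$ of dimension $\alpha$, and $\operatorname{ged}\alpha$ the maximum over dominant $M$. These are the essential and generic essential dimensions of $[X_\alpha/G_\alpha]$. *Genericity* holds for $\alpha$ if they are equal.

For central simple $F$-algebras $A_1,\dots,A_r$, let $\operatorname{cd}_F(A_1,\dots,A_r)$ be the least $\kappa$ such that every common splitting field contains a common splitting field $E$ with $\operatorname{trdeg}_FE\le\kappa$. Let $c(d)$ be the maximum of $\operatorname{cd}_F(A)$ over all $F$ and all $A$ of degree $d$. Put
$$\sigma(d)=\sum_{p\mid d}\bigl(p^{v_p(d)}-1\bigr).$$
The CKM conjecture [CKM] says that $\operatorname{cd}_F(A)=\sigma(d)$ for central division algebras of degree $d$. It is known for prime powers [Kar] and for $d=6$ [CKM].

### Previous results

Scavia [S1] states the following four theorems. Statements and numbering refer to the arXiv version.

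- **Theorem 1.1.** If $\alpha$ is a Schur root and $d=\gcd\alpha$, then $\operatorname{ged}\alpha\le1-q(\alpha)+\sigma(d)$. Equality holds if the CKM conjecture holds for $d$.
- **Theorem 1.2.** Genericity holds for all $\alpha$ if and only if $Q$ has finite representation type or has a loop at every vertex.
- **Theorem 1.3.** For a wild quiver, genericity holds for infinitely many Schur roots.
- **Theorem 1.4.** For the Kronecker quiver with $r\ge3$ arrows, genericity holds in the fundamental region. Hence the formula of Theorem 1.1 applies to $\operatorname{ed}\alpha$ there.

I know of no other proofs. Scavia's arguments build on [BDH], [RV] and [S2]. They use residual gerbes, twisted sheaves, stacks of nilpotent endomorphisms, and a separate case analysis for each of the last three theorems.

**The "only if" half of Theorem 1.2 is false as stated.** Take the quiver $1\rightleftarrows2$ and $\alpha=(a,b)$, say with $a\le b$. Every representation is the sum of a nilpotent one and one in which both maps are invertible. The first is given by $0$–$1$ matrices. The second is given by an identity matrix and a rational canonical form of size at most $a$. So $\operatorname{ed}\alpha\le a$. The characteristic polynomial of the composite map on the first space gives $\operatorname{ged}\alpha\ge a$. Thus genericity holds for every $\alpha$.

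The argument in [S1, §11] assumes that every real root has $\operatorname{ged}=0$. This fails here for $(1,2)$, which is not a Schur root.

### Results

**Theorem A.** *Let $\alpha$ be a Schur root and $d=\gcd\alpha$. Then*
$$\operatorname{ged}\alpha=1-q(\alpha)+c(d)\le1-q(\alpha)+\sigma(d),$$
*with equality if the CKM conjecture holds for $d$.*

**Theorem B.** *Every $\alpha\in\mathcal C^-$ is a Schur root and satisfies $\operatorname{ed}\alpha=\operatorname{ged}\alpha$.*

Call a quiver *balanced* if, for every loop-free vertex $i$ and every vertex $j$, there are as many arrows $i\to j$ as $j\to i$. A quiver with a loop at every vertex is balanced.

**Theorem C.** *Genericity holds for all $\alpha$ if and only if each connected component of $Q$ is Dynkin, an oriented cycle, or balanced.*

Theorem A is Theorem 1.1 together with an unconditional formula (compare [S1, Prop. 7.9]), and only its proof is new. The genericity assertion in Theorem B is new and implies Theorems 1.3 and 1.4. That these vectors are Schur roots is due to Kac.

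Theorem C is new and contains the "if" half of Theorem 1.2. For connected $Q$, it shows that the "only if" half fails exactly for oriented cycles of length at least two, and for balanced quivers that have an arrow and a loop-free vertex.

There are three simplifications.

1. We never compute the index of a generic gerbe. We start from an arbitrary central simple algebra and take generic matrices over it (Lemma 3).
2. We bound the essential dimension of an indecomposable by $\max(0,\gcd\alpha-q(\alpha))$. The case analyses then reduce to the inequality $d_1d_2\ge d_1+d_2-1$ (Lemma 7).
3. All failures of genericity come from enlarging one vertex space, so no list of subquivers is needed.

We use textbook facts freely: the Krull–Schmidt and Noether–Deuring theorems, lifting of idempotents, and Severi–Brauer varieties [GS].

We also use Gabriel's theorem and the standard trichotomy for connected quivers; see [CB, §§4–5]. A Dynkin quiver has $q$ positive definite. An extended Dynkin quiver is characterized by a vector $\delta$ with positive entries and $(\delta,\cdot)=0$. Every other connected quiver is wild and has, by Perron–Frobenius, a vector $\gamma$ with $\gamma_j>0$ and $(\gamma,e_j)<0$ for all $j$.

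The one deeper input is Kac's bound on the number of parameters of indecomposables, stated in §4. It is not needed for Theorem A, for the "if" half of Theorem 1.2, or for the "only if" half of Theorem C.

## 2. The field of moduli

Let $M$ be given by $x\in X(K)$, where $X=X_\alpha$ and $G=G_\alpha$. Let $J$ be the kernel of the homomorphism $K[X]\to K[G]$ defined by the orbit map. Its formation commutes with field extension, and it stays prime.

Let $k(M)\subseteq K$ be the smallest field of definition of $J$. It is generated by the coefficients of a reduced echelon basis of $J$ with respect to the monomials. It is unchanged by extending $K$, and it lies in every field to which $M$ descends. Put
$$t(M)=\operatorname{trdeg}k(M)\le\operatorname{ed}M.$$

**Lemma 1.**

(a) *If $k(M)\subseteq F\subseteq K$, there is a representation $P$ over $F$ with $P_K\cong M^m$ for some $m\ge1$.*

(b) *We have $t(M)=\operatorname{ed}M_{\bar K}$. If $M=M'\oplus M''$, then $k(M')$ is algebraic over $k(M)$, and $t(M')\le t(M)\le t(M')+t(M'')$.*

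(c) *If $g$ is a generic point of $G$ over $K$ and $y=gx$, then*
$$\operatorname{trdeg}k(y)=t(M)+\dim G-\dim\operatorname{End}M.$$

*Proof.* (a) The ideal $J$ defines a geometrically integral $F$-variety. Over $\bar K$ this is the closure of the orbit of $x$, and the orbit is open in it. Separable points are dense, so the orbit contains a point $N$ over a finite separable extension $L/F$.

The $F$-conjugates of $N$ have the same orbit closure, so they lie in the same orbit. Let $P$ be $N$ regarded as a representation over $F$. Then $P_{\bar K}$ is the sum of these conjugates. Hence $P_K\cong M^{[L:F]}$ by Noether–Deuring.

(b) Take $F=k(M)$ above. Then $M_{\bar K}$ descends to $\bar F$, so $t(M)=\operatorname{ed}M_{\bar K}$. This gives $t(M)\le t(M')+t(M'')$. Indecomposables over $\bar F$ stay indecomposable over $\bar K$. So $M'_{\bar K}$ also descends to $\bar F$ by Krull–Schmidt, and $k(M')\subseteq\bar F$.

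(c) Since $y$ represents $M_{K(g)}$, we have $k(M)\subseteq k(y)$. The ideal of relations of $y$ over $k(M)$ is $J\cap k(M)[X]$. Hence $\operatorname{trdeg}_{k(M)}k(y)$ is the dimension of the orbit, which is $\dim G-\dim\operatorname{End}M$. ∎

If $M$ is dominant, then $y$ is a generic point of $X$. So $\dim\operatorname{End}M$ is minimal by semicontinuity, and (c) gives
$$t(M)=\mu(\alpha):=\min_{\dim N=\alpha}\dim\operatorname{End}N-q(\alpha).\tag{1}$$
For $\alpha\ne0$ we have $\mu(\alpha)\ge1-q(\alpha)$, with equality exactly for Schur roots. Also, $\mu$ is additive over the components of $\alpha$.

## 3. Proof of Theorem A

For an indecomposable $M$ over $K$, put $\rho(M)=\dim_K(\operatorname{End}M/\operatorname{rad}\operatorname{End}M)$.

The next lemma is the classical Schur index argument. Part (b) adapts and sharpens [BDH, §§3, 5] and [S1, Prop. 8.2]. It is not needed for Theorem A.

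**Lemma 2.** *Let $M$ be indecomposable over $K$ of dimension $\alpha$, and let $d=\gcd\alpha$.*

(a) *Suppose $\rho(M)=1$. Then there are a subfield $F\subseteq K$ of transcendence degree $t(M)$ and a central simple $F$-algebra $A$ of degree $d$, split by $K$, such that $M$ descends to every intermediate field that splits $A$.*

(b) *In general, $\operatorname{ed}M\le t(M)+d-\rho(M)$.*

*Proof.* Let $F$ be the algebraic closure of $k(M)$ in $K$. By Lemma 1(a) and Krull–Schmidt, there is an indecomposable $P$ over $F$ with $P_K\cong M^m$. Put $\Lambda=\operatorname{End}P$, and let $D$ be the division algebra $\Lambda/\operatorname{rad}\Lambda$. Then $\Lambda_K=\mathrm{Mat}_m(\operatorname{End}M)$ and $D_K=\mathrm{Mat}_m(R)$, where $R$ is the quotient of $\operatorname{End}M$ by a nilpotent ideal.

The powers of $\operatorname{rad}\Lambda$ filter each $P_i$, and the quotients are $D$-vector spaces. So $\dim_FD=m^2\dim R$ divides every $m\alpha_i$. That is,
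$$m\dim R\ \text{ divides }\ d.$$

Let $\varepsilon\in D_K$ be the image of the matrix unit $\varepsilon_{11}\in\Lambda_K$. We claim that $M$ descends to an intermediate field $E$ whenever $D_E$ has an idempotent $\eta$ with $\eta D_K\cong\varepsilon D_K$. Indeed, lift $\eta$ to an idempotent $\tilde\eta\in\Lambda_E$. The projective modules $\tilde\eta\Lambda_K$ and $\varepsilon_{11}\Lambda_K$ are isomorphic modulo a nilpotent ideal, hence isomorphic. Tensoring with $P_K$ gives $(\tilde\eta P_E)_K\cong M$.

(a) Here $D_K$ maps onto $\mathrm{Mat}_m(K)$. So the centre of $D$ embeds in $K$ over $F$, and therefore equals $F$. Thus $D_K$ is simple, $R=K$, and $D$ has degree $m$. If $E$ splits $D$, the claim applies to a primitive idempotent of $D_E$. Take $A=\mathrm{Mat}_{d/m}(D)$.

(b) The right ideals of $D$ of dimension $m\dim R$ form a closed $F$-subscheme of a Grassmannian. Its tangent space at the $K$-point $\varepsilon D_K$ is
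$$\operatorname{Hom}_{D_K}(\varepsilon D_K,D_K/\varepsilon D_K)\cong(1-\varepsilon)D_K\varepsilon.$$
So the residue field $E\subseteq K$ of this point satisfies
$$\operatorname{trdeg}_FE\le(m-1)\dim R\le d-\rho(M).$$
Write $\varepsilon D_K=\mathfrak a_K$ with $\mathfrak a\subseteq D_E$. The linear conditions "$\eta\in\mathfrak a$, and $\eta a=a$ for all $a\in\mathfrak a$" have the solution $\varepsilon$ over $K$. So they have a solution $\eta$ over $E$. This is an idempotent generating $\mathfrak a$, and the claim applies. ∎

The lower bound uses the familiar devices of twisting and specialization. Theorem A needs only the case $r=1$, $\alpha=\alpha^1$.

**Lemma 3.** *Let $\alpha^1,\dots,\alpha^r$ be some of the components of $\alpha$, and suppose they are Schur roots. Let $A_\nu$ be a central simple $F$-algebra of degree $d_\nu=\gcd\alpha^\nu$. Then*
$$\operatorname{ged}\alpha\ge\mu(\alpha)+\operatorname{cd}_F(A_1,\dots,A_r).$$

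*Proof.* Put $\kappa=\operatorname{ged}\alpha-\mu(\alpha)$, which is nonnegative by (1). Over a finite field all the algebras split, so assume that $F$ is infinite. Let $K/F$ split every $A_\nu$. Set $\alpha^0=\alpha-\alpha^1-\dots-\alpha^r$, $A_0=F$ and $d_0=1$.

For $0\le\nu\le r$, define a representation $P^\nu$ as follows. At vertex $i$ place the columns of length $\alpha^\nu_i/d_\nu$ over $A_\nu$. Let the arrows act by generic matrices over $A_\nu$. The coordinates of all their entries are independent variables $u$, so $P^\nu$ is a representation over $F(u)$.

After identifying $(A_\nu)_K$ with $\mathrm{Mat}_{d_\nu}(K)$, we have
$$P^\nu_{K(u)}\cong(M^\nu)^{\oplus d_\nu},$$
where the matrix entries of $M=\bigoplus_\nu M^\nu$ are independent linear forms in $u$. So $M$ is dominant of dimension $\alpha$, and $M^1,\dots,M^r$ are bricks.

Let $M$ descend to $E\subseteq K(u)$ with $\operatorname{trdeg}E\le\operatorname{ged}\alpha$, and put $E'=E\cdot F(u)$. Since $M$ is a summand of $\bigoplus_\nu P^\nu_{K(u)}$, Lemma 1(b) shows that $k(M)$ is algebraic over $F(u)$. Hence
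$$\operatorname{trdeg}_{F(u)}E'\le\operatorname{trdeg}_{k(M)}E\le\kappa.$$

For $\nu\ge1$, Noether–Deuring shows that $P^\nu_{E'}$ is a sum of $d_\nu$ copies of a brick. Right multiplication gives a homomorphism
$$(A_\nu^{\mathrm{op}})_{E'}\to\operatorname{End}P^\nu_{E'}=\mathrm{Mat}_{d_\nu}(E').$$
It is an isomorphism by simplicity and dimension. So $E'$ splits every $A_\nu$.

The product $Y$ of the Severi–Brauer varieties of the $A_\nu$ therefore has an $E'$-point. Let $z_1,\dots,z_N\in K(u)$ be its coordinates in an affine chart. Any $\kappa+1$ of them satisfy a nonzero polynomial over $F[u]$. Since $F$ is infinite, we can specialize $u$ to values in $F$ so that the $z_j$ remain defined and these finitely many polynomials remain nonzero.

We obtain a $K$-point of $Y$ whose residue field has transcendence degree at most $\kappa$ over $F$. This subfield of $K$ splits every $A_\nu$. ∎

**Proof of Theorem A.** By (1), a dominant $M$ is a brick with $t(M)=\mu(\alpha)=1-q(\alpha)$. Lemma 2(a) gives $\operatorname{ged}\alpha\le1-q(\alpha)+c(d)$, and Lemma 3 gives the reverse inequality.

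As in [CKM, §1], write an algebra of degree $d$ as the tensor product of its primary parts. Its splitting fields are the fields over which the product of their Severi–Brauer varieties has a point. This product has dimension $\sigma(d)$, so $c(d)\le\sigma(d)$. Central division algebras of degree $d$ exist over extensions of $k$, so the CKM conjecture gives $c(d)=\sigma(d)$. ∎

## 4. A bound for indecomposables

Lemmas 4 and 5 follow the classical treatment of the fundamental region in [K1] and [KR]. Lemma 5 replaces the stacks of nilpotent endomorphisms used in [BDH] and [S2].

**Lemma 4.**

(a) *If $\alpha\in\mathcal C$ and $\beta_1+\dots+\beta_r\le\alpha$, then $\sum q(\beta_h)\ge q(\alpha)$.*

(b) *If $\alpha\in\mathcal C^-$ and $\alpha=\beta_1+\dots+\beta_r$ with $r\ge2$ nonzero terms, then $(\beta_h,\alpha-\beta_h)<0$ for all $h$, and $\sum q(\beta_h)>q(\alpha)$.*

*Proof.* Work on the support of $\alpha$. For $0\le\beta\le\alpha$, put $x_i=\beta_i/\alpha_i$. Expanding gives
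$$2q(\beta)-(\alpha,\beta)=-(\beta,\alpha-\beta)=\sum_{i\to j}\alpha_i\alpha_j(x_i-x_j)^2-\sum_i(\alpha,e_i)\,\alpha_ix_i(1-x_i)\ge0.$$
Summing over the $\beta_h$ gives $2\sum q(\beta_h)\ge(\alpha,\sum\beta_h)\ge2q(\alpha)$.

In case (b), equality in the display for $\beta=\beta_h$ would force all $x_i$ to equal one number in $(0,1)$. It would then force $(\alpha,e_i)=0$ on the support, contradicting $q(\alpha)<0$. ∎

**Lemma 5.** *Let $M$ be indecomposable of dimension $\alpha$. There are an integer $1\le n\le\rho(M)$ and nonzero dimension vectors $\beta_1,\dots,\beta_l$ with*
$$\alpha=n(\beta_1+\dots+\beta_l),\qquad t(M)\le n-n\sum_jq(\beta_j).$$
*If $n=1$, then $\rho(M)=1$. If $n=l=1$, then $M$ is a brick.*

*Proof.* Let $\psi=\sum u_\nu b_\nu$ be the generic endomorphism, where the $b_\nu$ form a basis of $\operatorname{End}M$ and the $u_\nu$ are variables. The algebra $(\operatorname{End}M/\operatorname{rad})\otimes_KK(u)$ is a finite-dimensional domain, hence a division algebra. So the image of $\psi$ in it has an irreducible minimal polynomial $\pi$, of some degree $n\le\rho(M)$. The minimal polynomial of $\psi$ itself is a power $\pi^l$. The last two assertions follow, because an algebra whose generic element is scalar has dimension one.

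Let $\beta_j$ be the dimension vector of $\ker\pi(\psi)^j/\ker\pi(\psi)^{j-1}$ over the field $K(u)[T]/(\pi)$. Then $\alpha=n\sum\beta_j$.

The homomorphisms between cyclic modules with annihilators $\pi^a$ and $\pi^b$ form a space of dimension $n\min(a,b)$. So the maps intertwining $\psi_i$ and $\psi_{i'}$ form a space of dimension $n\sum_j\beta_{j,i}\beta_{j,i'}$. Let $G^\psi$ be the centralizer of $\psi$, and let $X^\psi$ be the linear space of representations commuting with $\psi$. Then
$$\dim G^\psi-\dim X^\psi=n\sum_j q(\beta_j).$$

Take $g$ generic over $K(u)$, and put $y=gx$ and $\varphi=g\psi g^{-1}$. We estimate $\operatorname{trdeg}k(y,\varphi)$ in two ways.

First, $K(g,\varphi)=K(g,u)$. So adjoining $\varphi$ to $k(y)\subseteq K(g)$ raises the transcendence degree by at least $\dim\operatorname{End}M$. Lemma 1(c) gives
$$\operatorname{trdeg}k(y,\varphi)\ge t(M)+\dim G.$$

Second, $\varphi$ is conjugate to a rational canonical form defined over the field generated by the $n$ coefficients of $\pi$. Also, $y$ lies in the linear space $X^\varphi$, which is defined over $k(\varphi)$. Hence
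$$\operatorname{trdeg}k(y,\varphi)\le n+(\dim G-\dim G^\psi)+\dim X^\psi.$$
Comparing the two estimates proves the lemma. ∎

Combining this with Lemma 2(b) gives
$$\operatorname{ed}M\le\gcd\alpha-n\sum_jq(\beta_j).\tag{2}$$

**Every $\alpha\in\mathcal C^-$ is a Schur root.** Apply Lemma 5 to each indecomposable summand of a dominant $M$. The resulting numbers $n$ add up to at most $\dim\operatorname{End}M$. By (1) and Lemma 1(b), we obtain a decomposition $\alpha=\sum\beta_h$ with $\sum q(\beta_h)\le q(\alpha)$. By Lemma 4(b) it has one term. So $M$ is indecomposable with $n=l=1$, and is a brick.

We next need the following bound for an indecomposable $N$ of dimension $\alpha$ over an algebraically closed field:
$$t(N)\le1-q(\alpha).\tag{3}$$
For $\alpha\in\mathcal C$, this follows from Lemmas 5 and 4(a), since $\rho(N)=1$. That case covers all dimension vectors when every vertex has a loop. For Dynkin quivers, Gabriel's theorem gives $q(\alpha)=1$ and $t(N)=0$. In general we use the following result.

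> **Kac's theorem** ([K1], [K2]; see also [KR]). Over $\bar k$, the indecomposable points of $X_\alpha$ with orbit dimension $s$ form a constructible set of dimension at most $s+1-q(\alpha)$.

The point $y$ of Lemma 1(c) lies in this set for $s=\dim G-\dim\operatorname{End}N$, and (3) follows.

For $\gamma\ne0$, define
$$f(\gamma)=\gcd\gamma-q(\gamma).$$
Since $(\gcd\gamma)^2$ divides $q(\gamma)$, we have $f(\gamma)\le0$ whenever $q(\gamma)>0$.

**Lemma 6.** *Let $M$ be indecomposable of dimension $\alpha$.*

(a) *We have $\operatorname{ed}M\le\max(0,f(\alpha))$.*

(b) *If $\alpha\in\mathcal C^-$ and $\rho(M)>1$, then $\operatorname{ed}M\le1-q(\alpha)$.*

*Proof.* Keep the notation of Lemma 5, and put $d=\gcd\alpha$.

(a) Let $\pi$ have $s\le n$ distinct roots. Over $\overline{K(u)}$, the representation $M$ is the sum of the $s$ generalized eigenspaces of $\psi$. Each has dimension vector $\alpha/s$, because $\pi$ is irreducible. Each is indecomposable, because the generic endomorphism has the largest possible number of distinct eigenvalues.

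By (3), $t(M)\le s-s\,q(\alpha/s)$. Lemma 2(b) now gives
$$\operatorname{ed}M\le d-q(\alpha)/s=s\,f(\alpha/s).$$
This is at most $f(\alpha)$ if $q(\alpha)\le0$, and at most $0$ otherwise.

(b) Here $n\ge2$ and $-q(\alpha)\ge d^2\ge2d-1$. By (2) and Lemma 4(a) applied to $\alpha/n$,
$$\operatorname{ed}M\le d-n\,q(\alpha/n)\le d-q(\alpha)/2\le1-q(\alpha).\qquad∎$$

In particular, every representation of a Dynkin quiver has essential dimension $0$.

## 5. Proof of Theorem B

**Lemma 7.** *Let $\gamma_1,\dots,\gamma_r$ be nonzero dimension vectors with $\sum\gamma_h\le\alpha$. Then $\sum f(\gamma_h)\le\mu(\alpha)$ in each of the following cases:*

(a) *$\alpha\in\mathcal C^-$, and no $\gamma_h$ equals $\alpha$;*

(b) *the support of $\alpha$ is a Dynkin quiver or an oriented cycle (possibly one loop).*

*Proof.* (a) Assume $r\ge1$. Since $f(e_i)\ge0$, we may append unit vectors until $\sum\gamma_h=\alpha$. Then $r\ge2$.

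By Lemma 4(b), $(\gamma_1,\gamma_h)<0$ for some $h\ne1$, say $h=2$. This integer is divisible by $d_1d_2$, where $d_h=\gcd\gamma_h$. Hence
$$-(\gamma_1,\gamma_2)\ge d_1d_2\ge d_1+d_2-1,$$
and therefore
$$f(\gamma_1)+f(\gamma_2)\le1-q(\gamma_1+\gamma_2)\le f(\gamma_1+\gamma_2).$$
Merge $\gamma_1$ and $\gamma_2$, and repeat. The last merge gives the bound $1-q(\alpha)=\mu(\alpha)$.

(b) For a Dynkin quiver, all $f(\gamma_h)\le0$. On an oriented cycle, $q(\gamma)=\frac12\sum(\gamma_i-\gamma_{i+1})^2$. So $f(\gamma)>0$ only for $\gamma=(a,\dots,a)$, and then $f(\gamma)=a$. Thus $\sum f(\gamma_h)\le\alpha_i$, where $\alpha_i$ is the smallest entry on the cycle.

For dominant $M$, the composite around the cycle at $i$ has a characteristic polynomial with $\alpha_i$ algebraically independent coefficients. They lie in every field to which $M_{\bar K}$ descends. So $\mu(\alpha)\ge\alpha_i$. ∎

Call $\beta$ *good* if each of its components lies in $\mathcal C^-$, or has as support a Dynkin quiver or an oriented cycle.

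**Proposition 8.** *If $\beta$ is good and $\dim M+\gamma\le\beta$ for a dimension vector $\gamma$, then*
$$\operatorname{ed}M-q(\gamma)\le\operatorname{ged}\beta.$$
*In particular, genericity holds for $\beta$.*

*Proof.* Write $M=\bigoplus M^\nu$ and $\gamma=\sum\gamma^\nu$ according to the components $\beta^\nu$ of $\beta$. Call $\nu$ *principal* if $\beta^\nu\in\mathcal C^-$ and $M^\nu$ is indecomposable of dimension $\beta^\nu$ with $\rho(M^\nu)=1$.

If $\nu$ is not principal, we claim that
$$\operatorname{ed}M^\nu-q(\gamma^\nu)\le\mu(\beta^\nu).$$
There are three cases.

- If $\beta^\nu\in\mathcal C^-$ and $M^\nu$ is indecomposable of dimension $\beta^\nu$, use Lemma 6(b).
- If $M^\nu=0$ and $\gamma^\nu=\beta^\nu$, use (1).
- Otherwise, apply Lemma 6(a) to the indecomposable summands of $M^\nu$, and discard those with $f\le0$. If $\gamma^\nu\ne0$, bound $-q(\gamma^\nu)$ by $f(\gamma^\nu)$. Then use Lemma 7.

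For such $\nu$, choose a field $F_\nu\subseteq K$ of transcendence degree $\operatorname{ed}M^\nu$ to which $M^\nu$ descends.

If $\nu$ is principal, then $\gamma^\nu=0$. Take $F_\nu$ and $A_\nu$ from Lemma 2(a). By (3), $\operatorname{trdeg}F_\nu\le\mu(\beta^\nu)$.

The compositum $F$ of all the $F_\nu$ satisfies $\operatorname{trdeg}F-q(\gamma)\le\mu(\beta)$. Moreover, $M$ descends to every field between $F$ and $K$ that splits the algebras $(A_\nu)_F$. By Lemma 3,
$$\operatorname{ed}M-q(\gamma)\le\mu(\beta)+\operatorname{cd}_F\bigl((A_\nu)_F:\nu\text{ principal}\bigr)\le\operatorname{ged}\beta.\qquad∎$$

This proves Theorem B. Scavia's genericity statements follow at once.

- **Theorem 1.2, "if".** In finite representation type, every dimension vector is good. If every vertex has a loop, every component of a dimension vector lies in $\mathcal C^-$ or is supported on the one-loop quiver. So again every vector is good.
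- **Theorem 1.3.** A wild quiver has a vector in $\mathcal C^-$, and its positive multiples lie in $\mathcal C^-$.
- **Theorem 1.4.** A vector $(a,b)$ in the fundamental region with $q=0$ would satisfy $2a=rb$ and $2b=ra$. For $r\ge3$, the whole region therefore lies in $\mathcal C^-$. Theorem A gives the formula.

## 6. Proof of Theorem C

Let $i$ be a loop-free vertex. The arrows at $i$ give two maps
$$V^-=\bigoplus_{j\to i}M_j\longrightarrow M_i\longrightarrow V^+=\bigoplus_{i\to j}M_j.$$
Form $M^\flat$ by forgetting $M_i$ and recording the composite $V^-\to V^+$. This is a representation of a quiver on the remaining vertices.

Call $M$ *tight* if one of the two maps is an isomorphism. A tight $M$ is recovered from $M^\flat$ by taking that map to be the identity. Hence
$$\operatorname{ed}M^\flat\le\operatorname{ed}M,\quad\text{with equality if }M\text{ is tight.}\tag{4}$$

### Sufficiency

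Let $Q'$ be the union of the balanced connected components of $Q$, and put
$$\mathcal C'=\{\gamma:(\gamma,e_i)\le0\text{ for all vertices }i\text{ of }Q'\}.$$
Suppose $(\gamma,e_i)>0$ at a vertex of $Q'$. Then $i$ is loop-free, and $(\gamma,e_i)=2w$ with $w=\gamma_i-\operatorname{in}_i\gamma$. Replace $\gamma$ by $\gamma-we_i$, which lowers $q$ by $w^2$. Repeating this step leads to a vector $\bar\gamma\in\mathcal C'$ with four properties.

**(i) If $\beta\in\mathcal C'$ and $\beta\le\gamma$, then $\beta\le\bar\gamma$.** At each step, $\beta_i\le\operatorname{in}_i\beta\le\operatorname{in}_i\gamma$.

**(ii) The vector $\bar\gamma$ is good.** This is clear for its components outside $Q'$. A component inside $Q'$ lies in $\mathcal C$. If it has $q=0$, its support is extended Dynkin. That support is balanced, so it has no source, and it is therefore an oriented cycle.

**(iii) If $\gamma\notin\mathcal C'$ has connected support, then $\bar\gamma\in\mathcal C$ and $\max(0,f(\gamma))\le-q(\bar\gamma)$.** The support lies in $Q'$, so $\bar\gamma\in\mathcal C$ and $q(\bar\gamma)\le0$. At the first step, $\gcd\gamma$ divides $w$. Hence $f(\gamma)\le w^2-q(\gamma)\le-q(\bar\gamma)$.

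**(iv) We have $\operatorname{ged}\bar\gamma\le\operatorname{ged}\gamma$.** Consider one step, and let $S$ be the representation of dimension $we_i$ with zero maps. For a general representation of dimension $\gamma$, the composite $V^-\to V^+$ is invertible, so $S$ splits off. It follows that if $N$ is dominant of dimension $\gamma-we_i$, then $N\oplus S$ is dominant. Since $N$ is tight and $N^\flat=(N\oplus S)^\flat$, (4) gives $\operatorname{ed}N\le\operatorname{ed}(N\oplus S)$.

Now let $M$ have dimension $\alpha$. Let $M_0$ be the sum of those indecomposable summands whose dimension vectors lie in $\mathcal C'$. Let $\gamma_1,\dots,\gamma_r$ be the dimension vectors of the others, and put $\gamma=\sum\bar\gamma_h\in\mathcal C$.

By (i), $\dim M_0+\gamma\le\bar\alpha$. Therefore
$$\operatorname{ed}M\le\operatorname{ed}M_0-\sum q(\bar\gamma_h)\le\operatorname{ed}M_0-q(\gamma)\le\operatorname{ged}\bar\alpha\le\operatorname{ged}\alpha.$$
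The four inequalities use, in order, Lemma 6(a) with (iii), Lemma 4(a), Proposition 8 with (ii), and (iv).

### Necessity

We may assume that $Q$ is connected, and is neither Dynkin, nor an oriented cycle, nor balanced.

If $0\ne\beta\le\alpha$, we can add a representation with zero maps to a dominant representation of dimension $\beta$. Lemma 1(b) and (1) then give
$$\operatorname{ed}\alpha\ge1-q(\beta).\tag{5}$$

**Suppose $Q$ is extended Dynkin.** It has a source $i$, and $\operatorname{out}_i\delta=2\delta_i$. Put $\alpha=\delta+\delta_ie_i$. A dominant $M$ of dimension $\alpha$ is tight, and $M^\flat$ is a representation of $Q\setminus\{i\}$, which is a union of Dynkin quivers. So $\operatorname{ged}\alpha=0$ by (4). But $\operatorname{ed}\alpha\ge1-q(\delta)=1$ by (5).

**Suppose $Q$ is wild.** Choose a loop-free vertex $i$ at which the linear forms $\operatorname{in}_i$ and $\operatorname{out}_i$ differ. The conditions $\gamma_j>0$ and $(\gamma,e_j)<0$, for all $j$, define a nonempty open cone. Choose a rational $\gamma$ in it with $\operatorname{in}_i\gamma\ne\operatorname{out}_i\gamma$. Call these two numbers $a<b$.

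Replace $\gamma_i$ by $\max(\gamma_i,a)$. We still have $(\gamma,e_j)<0$ for all $j$. In particular,
$$w=\tfrac12(a+b)-\gamma_i>0.$$
After scaling, we may assume that $\gamma$ and $w$ are integral and that $w^2\ge|\gamma|:=\sum_j\gamma_j$.

Let $\alpha$ be $\gamma$ with its $i$-th entry replaced by $b$. Then $\gamma+we_i\le\alpha$ and $q(\gamma+we_i)=q(\gamma)-w^2$. By (5),
$$\operatorname{ed}\alpha\ge1+w^2-q(\gamma)>|\gamma|-q(\gamma).$$

Let $M$ be dominant of dimension $\alpha$. It is tight, because $\alpha_i=b$. Replacing $M_i$ by the smaller of $V^-$ and $V^+$ gives a tight $N$ with $N^\flat=M^\flat$ and $\dim N\le\gamma$. Apply (2) to the indecomposable summands of $N$, and then Lemma 4(a) to $\gamma$. With (4), this gives
$$\operatorname{ed}M=\operatorname{ed}N\le|\gamma|-q(\gamma).$$
Hence $\operatorname{ged}\alpha<\operatorname{ed}\alpha$. ∎
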